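\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\permcap}{C_{\textsf{perm}}}
\newcommand{\perr}{P^{(n)}_{\textsf{error}}}
\newcommand{\rank}{\textsf{rank}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{A Counting Proof of the Capacity of\\ Noisy Permutation Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Tang and Polyanskiy that
a noisy permutation channel with a strictly positive transition matrix of rank
$r$ has capacity $(r-1)/2$. Earlier converses compare the channel output with iid
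sequences and then cover a set of distributions in Kullback-Leibler divergence.
We use neither step. With $k$ output symbols, our converse rests on two facts:
(1) with high probability the output type lies in a fixed set of size
$O(n^{r-1+(k-r)/2})$; and (2) no single output type has probability above
$O(n^{-(k-1)/2})$. The product of these bounds is $O(n^{(r-1)/2})$, and it limits
the number of messages. The same argument gives the strong converse. A proof of
achievability is included.
\end{abstract}

\begin{IEEEkeywords}
Permutation channel, channel capacity, strong converse, anti-concentration
\end{IEEEkeywords}

\section{Problem Statement and Main Results}

In the noisy permutation channel of Makur~\cite{makur}, a codeword is corrupted
symbol by symbol and then shuffled:
\[
X^n \to Z^n \to Y^n .
\]
The input $X^n$ has entries in $[q]=\{1,\dots,q\}$. A discrete memoryless channel
(DMC) with $q\times k$ transition matrix $P_{Z|X}$ turns it into $Z^n\in[k]^n$.
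The receiver sees $Y^n$, obtained by reordering $Z^n$ with an independent,
uniformly random permutation.

A code maps a uniform message $W\in[M]$ to an input $X^n$, and maps the output
$Y^n$ to an estimate $\hat W$. Its error probability is
$\perr=\bbP[\hat W\neq W]$ and its rate is $\log M/\log n$. We call $R\ge 0$
\emph{achievable} if some sequence of codes has rate tending to $R$ and
$\perr\to0$. The capacity $\permcap(P_{Z|X})$ is the supremum of the achievable
rates. We write $M^*(n,\epsilon)$ for the largest $M$ among codes of length $n$
with $\perr\le\epsilon$.

Makur~\cite{makur} proved that $\permcap(P_{Z|X})\ge(\rank(P_{Z|X})-1)/2$ for
every DMC. For \emph{strictly positive} matrices, those with no zero entry, he
gave upper bounds including $(k-1)/2$, and he conjectured that the lower bound is
the true value. Tang and Polyanskiy~\cite{tp} proved this conjecture. Feng, Lv,
Li and Jin~\cite{feng26} later extended the result to fixed error probability.

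\subsection{Main Results}

Our contribution is a simpler proof of the following theorem. The capacity
formula is the main result of~\cite{tp}, and the fixed-error statements were
obtained in~\cite{feng26}.

\begin{theorem}[Strictly Positive DMC]\label{thm:main}
If $P_{Z|X}$ is strictly positive, then
\[
\permcap(P_{Z|X})=\frac{\rank(P_{Z|X})-1}{2}.
\]
Moreover, $\perr\to1$ at every rate above capacity, and
$M^*(n,\epsilon)=\Theta\big(n^{(\rank(P_{Z|X})-1)/2}\big)$ for every
$\epsilon\in(0,1)$.
\end{theorem}

Let $r=\rank(P_{Z|X})$, and let $N=(N_1,\dots,N_k)$ record how often each symbol
occurs in the output. The receiver learns nothing beyond $N$. Whatever is sent,
the mean of $N$ satisfies the same $k-r$ linear equations, in addition to summing
to $n$. The vector $N$ itself satisfies these equations up to an error of order
$\sqrt n$. So $r-1$ of its coordinates range over about $n$ values each, another
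$k-r$ range over only about $\sqrt n$ values each, and the last is determined.

The next result shows that each message needs about $(\sqrt n)^{k-1}$ of these
vectors in order to be decoded.

\begin{theorem}[Anti-Concentration]\label{thm:point}
Suppose every entry of $P_{Z|X}$ is at least $\delta>0$. Then for every input
$x^n$ and every vector $v$,
\[
\bbP[N=v\mid X^n=x^n]\le(\delta\sqrt n)^{-(k-1)} .
\]
\end{theorem}

Up to a constant factor, there is therefore room for at most
\[
\frac{n^{r-1}\,(\sqrt n)^{k-r}}{(\sqrt n)^{k-1}}=n^{(r-1)/2}
\]
messages. The converse below is this calculation made precise.

\begin{remark}
The individual tools are classical. Proving a strong converse by counting typical
outputs goes back to Wolfowitz~\cite{wolfowitz}. Theorem~\ref{thm:point} is a
standard type of estimate, and we prove it by the characteristic function method
of Esseen~\cite{esseen}. Weighing the number of output types against the
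randomness of the noise is the idea behind Makur's bound $(k-1)/2$. What we add
is the observation that the rank can enter through the count of likely types
alone (Lemma~\ref{lem:count}).
\end{remark}

\paragraph{Paper Organization}
The rest of this section gives motivation and notation.
Section~\ref{sec:counting} reduces the converse to Theorem~\ref{thm:point}, which
is proved in Section~\ref{sec:point}. Section~\ref{sec:ach} proves achievability
and completes Theorem~\ref{thm:main}. The appendices are not needed for this
proof. They compare it with earlier ones and recover the divergence bound
of~\cite{tp}.

\subsection{Motivation}

The channel models systems that lose the order of their data, such as packets
routed along different paths or DNA molecules stored in a common pool. See
\cite{makur,tp} for these applications.

The capacity formula is simple, but its known converse proofs take an indirect
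route. The output $Y^n$ is not iid. The arguments of \cite{tp,hnw,feng26} first
show that its law is comparable to an iid law, and then approximate all relevant
iid laws by a finite set of them. Our aim is a proof that works with the output
counts directly and shows where each hypothesis is used. The rank enters the
converse only in Lemma~\ref{lem:count}, and strict positivity only in
Theorem~\ref{thm:point}.

\subsection{Notation}

The entries of $P_{Z|X}$ are $p_{bj}=P_{Z|X}(j|b)$, its rows are
$p_b=(p_{b1},\dots,p_{bk})$, and its rank is $r$. We assume $k\ge2$, since
$k=1$ is trivial. Logarithms are natural and $\|\cdot\|$ is the Euclidean norm.

Let $\cV_n$ be the set of \emph{count vectors}, meaning vectors of $k$
nonnegative integers with sum $n$. Shuffling does not change symbol counts, so
\[
N=\sum_{t=1}^n e_{Z_t}\in\cV_n ,
\]
where $e_1,\dots,e_k$ is the standard basis of $\bbR^k$. Given $X^n=x^n$, the
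summands are independent and $N$ has mean
\[
\mu(x^n)=\sum_{t=1}^n p_{x_t}.
\]

\section{Counting Converse}\label{sec:counting}

We first bound the size of a code by the number of likely count vectors, and then
count these vectors. This section applies to every DMC.

\subsection{Counting Basics}

The following bound serves both the converse and achievability.

\begin{lemma}\label{lem:cheb}
For every input $x^n$ and every $\lambda>0$,
\[
\bbP\big[\,\|N-\mu(x^n)\|>\lambda\sqrt n \;\big|\; X^n=x^n\big]\le\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
By independence,
\begin{equation}\label{eq:var}
\bbE\big[\,\|N-\mu(x^n)\|^2\;\big|\;X^n=x^n\big]
=\sum_{t=1}^n\big(1-\|p_{x_t}\|^2\big)\le n .
\end{equation}
Now apply Markov's inequality.
\end{proof}

Accordingly, we define the set of likely count vectors as
\[
\cS_n(\rho)=\big\{v\in\cV_n:\ \|v-\mu(x^n)\|\le\rho
\text{ for some }x^n\in[q]^n\big\}.
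\]

\begin{proposition}[Counting for Noisy Permutation Channels]\label{prop:count}
Suppose that $\bbP[N=v\mid X^n=x^n]\le\beta$ for all $x^n$ and $v$. Then every
code of length $n$ with $M$ messages satisfies, for all $\lambda>0$,
\[
1-\perr\le\lambda^{-2}+\frac{\beta\,|\cS_n(\lambda\sqrt n)|}{M}.
\]
\end{proposition}

\begin{proof}
Given $N=v$, the output $Y^n$ is uniform over the sequences with count vector
$v$, regardless of the message. Let $g(w|v)$ be the probability that the decoder
outputs $w$ on such a uniform sequence, so that $\sum_w g(w|v)\le1$. Write
$\cS=\cS_n(\lambda\sqrt n)$. Lemma~\ref{lem:cheb} gives
$\bbP[N\notin\cS]\le\lambda^{-2}$, and hence
\[
\bbP[\hat W=W]
\le\bbP[N\notin\cS]+\frac1M\sum_{v\in\cS}\sum_{w=1}^M\bbP[N=v\mid W=w]\,g(w|v)
\le\lambda^{-2}+\frac{\beta|\cS|}{M}. \qedhere
\]
\end{proof}

The proof applies unchanged to randomized encoders and decoders.

\subsection{Number of Likely Count Vectors}

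\begin{lemma}\label{lem:count}
There is a constant $K$, depending only on $P_{Z|X}$, such that for all $n$ and
all $\rho\ge1$,
\[
|\cS_n(\rho)|\le(n+1)^{r-1}(K\rho)^{k-r}.
\]
\end{lemma}

\begin{proof}
The columns of $P_{Z|X}$ sum to the all-ones vector. The column space therefore
has a basis made of the all-ones vector and $r-1$ of the columns. Relabel the
output symbols so that these are columns $1,\dots,r-1$. For each $j$ with
$r\le j\le k-1$, there are then real numbers $c_j$ and $c_{j\ell}$ such that
\[
p_{bj}=c_j+\sum_{\ell<r}c_{j\ell}\,p_{b\ell}\qquad\text{for all }b\in[q].
\]
Summing over $b=x_1,\dots,x_n$ shows that every mean $\mu=\mu(x^n)$ satisfies
$\mu_j=nc_j+\sum_{\ell<r}c_{j\ell}\,\mu_\ell$.

Put $K_0=1+\sum_{j,\ell}|c_{j\ell}|$. If $\|v-\mu\|\le\rho$, then
\begin{equation}\label{eq:check}
\Big|v_j-nc_j-\sum_{\ell<r}c_{j\ell}\,v_\ell\Big|
=\Big|(v_j-\mu_j)-\sum_{\ell<r}c_{j\ell}\,(v_\ell-\mu_\ell)\Big|\le K_0\rho .
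\end{equation}
The left-hand side does not involve $x^n$, so this bound holds for every
$v\in\cS_n(\rho)$.

Now choose $v\in\cS_n(\rho)$ one coordinate at a time. Each of
$v_1,\dots,v_{r-1}$ has at most $n+1$ values. Once these are fixed,
\eqref{eq:check} leaves at most $2K_0\rho+1\le3K_0\rho$ values for each of the
$k-r$ integers $v_r,\dots,v_{k-1}$. Finally, $v_k$ is determined by
$\sum_jv_j=n$. This proves the lemma with $K=3K_0$.
\end{proof}

\section{Anti-Concentration Under Fixed Inputs}\label{sec:point}

It remains to supply the number $\beta$ in Proposition~\ref{prop:count}.

\subsection{Bounding the Probability of a Count Vector}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We may assume $v\in\cV_n$, so that $N=v$ exactly when their first $k-1$
coordinates agree. For $\theta\in[-\pi,\pi]^{k-1}$, set $\theta_k=0$ and
$\varphi_b(\theta)=\sum_{j=1}^kp_{bj}e^{\mathrm{i}\theta_j}$. Given $X^n=x^n$,
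the characteristic function of $(N_1,\dots,N_{k-1})$ is
$\prod_t\varphi_{x_t}(\theta)$. For each $b$,
\[
1-|\varphi_b(\theta)|^2
=\sum_{j,\ell=1}^kp_{bj}p_{b\ell}\big(1-\cos(\theta_j-\theta_\ell)\big)
\ge2\delta^2\sum_{j<k}(1-\cos\theta_j)
\ge\frac{4\delta^2}{\pi^2}\|\theta\|^2 .
\]
The first inequality keeps only the terms with $j=k$ or $\ell=k$. The second uses
$1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$. Since $1-s\le e^{-s}$, we get
$|\varphi_b(\theta)|\le e^{-2\delta^2\|\theta\|^2/\pi^2}$. Fourier inversion now
gives
\begin{align*}
\bbP[N=v\mid X^n=x^n]
&\le\frac1{(2\pi)^{k-1}}\int_{[-\pi,\pi]^{k-1}}
   \prod_{t=1}^n|\varphi_{x_t}(\theta)|\,d\theta\\
&\le\left(\frac1{2\pi}\int_{\bbR}e^{-2n\delta^2u^2/\pi^2}\,du\right)^{k-1}
=\left(\frac{\sqrt{\pi/8}}{\delta\sqrt n}\right)^{k-1},
\end{align*}
and $\pi/8<1$.
\end{proof}

\subsection{Completing the Converse}

Let $P_{Z|X}$ be strictly positive with smallest entry $\delta$, and let
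$\lambda\ge1$. Insert Theorem~\ref{thm:point} and Lemma~\ref{lem:count} into
Proposition~\ref{prop:count}, and use $n+1\le2n$. Every code with $M$ messages
then satisfies
\begin{equation}\label{eq:converse}
1-\perr
\le\lambda^{-2}+\frac{(2n)^{r-1}(K\lambda\sqrt n)^{k-r}}{M\,(\delta\sqrt n)^{k-1}}
=\lambda^{-2}+C\lambda^{k-r}\,\frac{n^{(r-1)/2}}{M},
\end{equation}
where $C=2^{r-1}K^{k-r}\delta^{-(k-1)}$ depends only on $P_{Z|X}$.

\section{Achievability and Determining Capacity}\label{sec:ach}

The matching lower bound is due to Makur~\cite{makur}. We prove it with a
deterministic version of his construction, a grid of input types.

\begin{proposition}[Achievability]\label{prop:ach}
For every DMC of rank $r$ there is a constant $c>0$ with the following property.
For all $n$ and all $\lambda\ge1$, some code with at least
$(c\sqrt n/\lambda)^{r-1}$ messages decodes each message with error probability
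at most $\lambda^{-2}$.
\end{proposition}

\begin{proof}
Relabel the inputs so that $p_1,\dots,p_r$ are linearly independent. Choose
$\sigma\in(0,1]$ with $\|\sum_{b\le r}u_bp_b\|\ge\sigma\|u\|$ for all
$u\in\bbR^r$. Let $L=\lceil3\lambda\sqrt n/\sigma\rceil$, so that
$L\le4\lambda\sqrt n/\sigma$.

For each choice of $a_1,\dots,a_{r-1}$ among the multiples of $L$ in $[0,n/r]$,
put $a_r=n-\sum_{b<r}a_b\ge0$, and take one codeword containing $a_b$ copies of
each symbol $b\le r$. The number of codewords is at least
\[
\left(\frac n{rL}\right)^{r-1}\ge\left(\frac{\sigma\sqrt n}{4r\lambda}\right)^{r-1}.
\]
The means $\sum_ba_bp_b$ of distinct codewords are at distance at least
$\sigma L\ge3\lambda\sqrt n$. Decode to the codeword whose mean is closest to
$N$. This is correct whenever $N$ is within $\lambda\sqrt n$ of its own mean, so
Lemma~\ref{lem:cheb} bounds the error probability by $\lambda^{-2}$. Take
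$c=\sigma/(4r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose a sequence of codes has rate tending to $R>(r-1)/2$. For fixed $\lambda$,
the last term of \eqref{eq:converse} tends to $0$, so
$\limsup_n(1-\perr)\le\lambda^{-2}$. As $\lambda$ is arbitrary, $\perr\to1$.

Suppose $0\le R<(r-1)/2$. For large $n$, Proposition~\ref{prop:ach} with
$\lambda=\log n$ provides at least $\lceil n^R\rceil$ codewords. Keeping that
many of them gives rate tending to $R$ and $\perr\le(\log n)^{-2}\to0$. Rate $0$
is always achievable with one message, which covers the case $r=1$. Hence
$\permcap(P_{Z|X})=(r-1)/2$.

Finally, fix $\epsilon\in(0,1)$. Taking $\lambda^2=2/(1-\epsilon)$ in
\eqref{eq:converse} gives $M^*(n,\epsilon)=O(n^{(r-1)/2})$. Taking
$\lambda^2=1/\epsilon$ in Proposition~\ref{prop:ach} gives the matching lower
bound.
\end{proof}

\section{Conclusion}

The capacity of the strictly positive noisy permutation channel follows from a
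variance bound, a basis of the column space, and one Gaussian integral. The
resulting argument also gives the strong converse and the order of
$M^*(n,\epsilon)$.

We close with two questions that the argument leaves open.
\begin{enumerate}
\item Theorem~\ref{thm:point} can fail when $P_{Z|X}$ has zeros, because the
spread of $N$ then depends on the input type. We have not reproved the results
of~\cite{tp} for block diagonal, erasure and Z-channels. Can a count that is
carried out separately for each range of input types handle all matrices?
\item We made no attempt to optimize constants. Sharper upper and lower constants
are given in~\cite{feng26}, where they are not claimed to match. What is the
limiting behavior of $M^*(n,\epsilon)/n^{(r-1)/2}$?
\end{enumerate}

\appendices

\section{Comparing to Earlier Converses}

Tang and Polyanskiy~\cite{tp} bound the mutual information by the method of Yang
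and Barron~\cite{yb}. This requires two results. The first says that the output
is within constant Kullback-Leibler (KL) divergence of an iid sequence. It is
proved by passing to the posterior law of the input type, applying Petrov's
concentration inequality one symbol at a time, and canceling terms against
Stirling's formula. The second is a KL covering of the possible output marginals.
It is built from a recursive grid on the simplex and a decomposition of a
polytope into simplices.

Han and Niles-Weed~\cite{hnw} compare permutation mixtures with iid laws for much
more general families of distributions. Their bound for the permutation channel
is again expressed through a KL covering number.

Feng et al.~\cite{feng24} obtained a strong converse at rate $(k-1)/2$, which is
tight when $r=k$. The fixed-error converse in~\cite{feng26} is tight for every
rank and is the closest to ours, since it also rests on a local estimate for the
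output counts. There the estimate is used to compare the output law with a nearby
iid law in a binary hypothesis test. That comparison is then combined with a KL
covering and the meta-converse of~\cite{ppv}.

In the language of~\cite{ppv}, all of these proofs take a mixture of iid laws as
the auxiliary output distribution. Proposition~\ref{prop:count} amounts to taking
the uniform distribution on $\cS_n(\lambda\sqrt n)$ instead. With this choice
there is nothing to cover, and no multinomial probability has to be bounded from
below.

\section{Recovering the Divergence Bound}

We did not need the divergence bound of~\cite[Theorem 2]{tp}, but it is of
independent interest. It follows quickly from \eqref{eq:var} and
Theorem~\ref{thm:point}, with a different constant. Comparing the two laws
through their count vectors is also the approach of~\cite{feng26}.

\begin{corollary}
Suppose every entry of $P_{Z|X}$ is at least $\delta>0$. Fix an input $x^n$, let
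$P_{Y^n}$ be the law of the output, and let $P_Y=\mu(x^n)/n$. Then for every
distribution $Q_Y$ on $[k]$,
\[
nD(P_Y\|Q_Y)\le D(P_{Y^n}\|Q_Y^n)
\le nD(P_Y\|Q_Y)+(k-1)\log\frac1\delta+k+\frac1\delta .
\]
\end{corollary}

\begin{proof}
Each $Y_t$ has law $P_Y$, so
$D(P_{Y^n}\|Q_Y^n)=nD(P_Y\|Q_Y)+D(P_{Y^n}\|P_Y^n)$. This gives the lower bound.

Both $P_{Y^n}$ and $P_Y^n$ are uniform given the count vector. Therefore
$D(P_{Y^n}\|P_Y^n)=\bbE\log\big(P_N(N)/m(N)\big)$, where $P_N$ is the law of $N$
and $m$ is the multinomial law with parameters $n$ and $P_Y$. Stirling's bounds
give $n!\ge\sqrt n\,(n/e)^n$, and $s!\le e\sqrt n\,(s/e)^s$ for $0\le s\le n$
(with $0^0=1$). Hence
\[
m(v)\ge e^{-k}n^{-(k-1)/2}e^{-nD(v/n\|P_Y)}
\ge e^{-k}n^{-(k-1)/2}e^{-\|v-\mu(x^n)\|^2/(n\delta)},
\]
where the second step uses $D\le\chi^2$ and $P_Y(j)\ge\delta$. Together with
Theorem~\ref{thm:point}, this yields
\[
\log\frac{P_N(v)}{m(v)}
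\le(k-1)\log\frac1\delta+k+\frac{\|v-\mu(x^n)\|^2}{n\delta}.
\]
Set $v=N$, take expectations, and apply \eqref{eq:var}.
\end{proof}

\end{document}
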